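\documentclass{article}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ltau}{\underline{\tau}}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On phase retrieval for entire functions of exponential type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

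\maketitle

\begin{abstract}
A theorem of Wellershoff says that an entire function $g$ of exponential type $\kappa$ is determined up to a global phase, among entire functions of second order, by its modulus on a uniformly discrete set that is dense enough in the plane and along two nearby parallel rays. We give a short proof with the same density conditions. Canonical products, infinite interpolation series and Hadamard's theorem are replaced by Jensen's inequality on a single disc and the periodicity of a quotient. We obtain the whole theorem when type $\kappa$ means $\abs{g(z)} \leq C\rme^{\kappa\abs{z}}$. When the type is defined by a limit superior, we obtain it if $\kappa = 0$ or if the density condition on the rays holds with any room to spare. In the remaining borderline case, we show by an example that the statement is false.
\end{abstract}

\paragraph{Keywords} Phase retrieval, entire functions, exponential type, Beurling density, Jensen's inequality, Gabor transform

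\section{Introduction}

Suppose that two entire functions $f$ and $g$ have the same modulus on a discrete set $\Lambda \subset \bbC$. The \emph{phase retrieval problem} asks whether they then agree \emph{up to a global phase}, meaning that $f = cg$ for a constant $c$ with $\abs{c} = 1$. In that case we write $f \sim g$. The problem arises when a signal is to be recovered from samples of the magnitude of its Gabor transform (see Section~\ref{sec:Bargmann}).

Wellershoff \cite[Theorem~5]{W} gave sufficient conditions on $\Lambda$ when $g$ is of exponential type and its competitor $f$ may be of second order. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Overview of earlier work}

Gabor magnitudes on a lattice never determine all square integrable signals \cite{AW}, although suitable uniformly discrete sets do \cite{DGLT}. Individual signals can still be determined on a lattice. This was shown for the Gaussian in \cite{ABSW} and for a dense class in \cite{W}.

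The only earlier proof of the main theorem of \cite{W} that we know is the original one. It has two stages. The first shows that $f$ inherits the exponential type of $g$. There, $\Lambda$ is thinned to a perturbed lattice, a canonical product of genus two is attached to each of its points, and $f$ is compared with the resulting infinite interpolation series. The estimates for the products and the series are taken from a 1966 paper of Earl; see \cite[Section~2.1]{W} for this and for earlier work of Cartwright and Pfluger. The second stage uses Fuchs' theorem \cite{Fuchs} to get $\abs{f} = \abs{g}$ on two parallel lines. It then shows that $f$ and $g$ have the same zeros, and finally compares their Hadamard factorisations.

For the first stage, we maximise $\abs{f(z)}\rme^{-a\abs{z-w}^2}$ over a large disc, subtract a Lagrange polynomial near the maximum point, and apply Jensen's inequality. If the weighted function is known to be bounded, the resulting estimate is the supremum norm sampling inequality of Seip and Wallst\'en \cite[Theorem~1.3]{Seip}, \cite{SW}. We do not use their theorem. Our argument is a finite version of Beurling's method \cite{Beurling}, whose relevance to that inequality is pointed out in \cite{Seip}. The polynomial takes the place of Beurling's weak limits, and $f$ needs to be controlled only on a sequence of circles.

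For the second stage, we pass to the two lines as in \cite{W}. We then observe that $f/g$ is periodic, so that some combination $f - cg$ vanishes on an arithmetic progression. Periodicity from two reflections is a familiar idea. It was used for zeros in \cite{MW,W2}, and for the logarithm of a zero-free quotient in \cite[Lemma~2.2]{Liehr}. For related arguments on intersecting lines and on circles, see \cite{CP,Perez}. Working with $f - cg$ makes it unnecessary to compare zeros or to factorise.

\subsection{Main results}

The theorem reads as follows. The notation is explained in Section~\ref{sec:Notation}.

\begin{theorem}[Main theorem; cf.~Theorem~\ref{thm:Main}]\label{thm:Intro}
Let $f$ and $g$ be entire functions with $\ltau(f) < \infty$ and $\abs{g(z)} \lesssim \rme^{\kappa\abs{z}}$, where $\kappa \geq 0$. Let $\Lambda$ be uniformly discrete with $D^-(\Lambda) > 2\ltau(f)/\pi$. Suppose that $\Lambda$ satisfies Fuchs' condition~\eqref{eq:F} along two rays of the same direction, lying on lines at distance $d > 0$ with $2\kappa d < \pi$. Then $\abs{f} = \abs{g}$ on $\Lambda$ if and only if $f \sim g$.
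\end{theorem}

\begin{remark}[A necessary correction]\label{rem:Type}
The phrase ``exponential type at most $\kappa$'' can stand for either of
\begin{equation*}
\abs{g(z)} \lesssim \rme^{\kappa\abs{z}} \qquad \text{and} \qquad \limsup_{r\to\infty} \frac{\log^+ M_g(r)}{r} \leq \kappa.
\end{equation*}
The definitions in \cite{W} use the second meaning, but the proof there applies Fuchs' theorem, which requires the first. With the first meaning, Theorem~\ref{thm:Intro} is all of \cite[Theorem~5]{W}. With the second meaning, that statement cannot be proved in full, because it is false for every $\kappa > 0$ (Proposition~\ref{prop:Counter}).

The failure is confined to a borderline case. With the second meaning, we prove the statement whenever the rays satisfy Fuchs' condition for some $\kappa' > \kappa$. This covers all the lattices of \cite[Corollary~2]{W}. We also prove it for $\kappa = 0$, where the rays turn out to be unnecessary.
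\end{remark}

Sections~\ref{sec:Growth} and~\ref{sec:Main} prove Theorem~\ref{thm:Intro}. Sections~\ref{sec:Zero} and~\ref{sec:Counter} treat type zero and the counterexample, and are not needed for Theorem~\ref{thm:Intro}.

\subsection{Preliminaries on the Bargmann transform}\label{sec:Bargmann}

The Gabor transform of $\psi \in L^2(\bbR)$ is
\begin{equation*}
\calG\psi(x,\omega) := 2^{1/4} \int_\bbR \psi(t) \rme^{-\pi(t-x)^2 - 2\pi\rmi t\omega} \dd t.
\end{equation*}
The Bargmann transform $\calB$ is an injective linear map from $L^2(\bbR)$ to the entire functions. It sends the Hermite functions to multiples of the monomials and satisfies
\begin{equation}\label{eq:Bargmann}
\abs{\calB\psi(z)} \rme^{-\pi\abs{z}^2/2} = \abs{\calG\psi(x,-\omega)} \leq \norm{\psi}_{L^2}, \qquad z = x + \rmi\omega;
\end{equation}
see \cite[Section~3.4]{Groechenig}. These facts are used only in Corollary~\ref{cor:Gabor}.

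\subsection{Auxiliary results from function theory}

We rely on two classical tools. The first is \emph{Jensen's inequality}: if an entire function $F$ vanishes on a finite set $Z \subset B_R(p)$, then
\begin{equation}\label{eq:Jensen}
\abs{F(p)} \leq \prod_{\lambda \in Z} \frac{\abs{\lambda - p}}{R} \cdot \max_{\abs{z-p} = R} \abs{F(z)}.
\end{equation}
This is the maximum principle for $F$ divided by a finite Blaschke product. The second tool is the easy half of Fuchs' theorem \cite{Fuchs}, \cite[Section~9.5]{Boas}. We recall its standard derivation.

\begin{theorem}[Fuchs]\label{thm:Fuchs}
Let $\kappa \geq 0$ and let $(t_n)$ be a uniformly discrete sequence of positive numbers with
\begin{equation}\label{eq:F}
\limsup_{r\to\infty} \Biggl( \sum_{t_n < r} \frac{1}{t_n} - \frac{2\kappa}{\pi} \log r \Biggr) = \infty. \tag{$\mathrm{F}_\kappa$}
\end{equation}
An entire function $F$ with $\abs{F(z)} \lesssim \rme^{2\kappa\abs{z}}$ that vanishes at every $t_n$ is zero.
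\end{theorem}

\begin{proof}
Suppose that $F \neq 0$, and let $\zeta$ run through its zeros in the right half-plane, with multiplicity. Carleman's formula \cite[Section~3.7]{Titchmarsh} states that, as $r \to \infty$,
\begin{multline*}
\sum_{1 < \abs{\zeta} < r} \Bigl( \frac{1}{\abs{\zeta}^2} - \frac{1}{r^2} \Bigr) \Re\zeta = \frac{1}{\pi r} \int_{-\pi/2}^{\pi/2} \log\abs{F(r\rme^{\rmi\theta})} \cos\theta \dd\theta \\
+ \frac{1}{2\pi} \int_1^r \Bigl( \frac{1}{y^2} - \frac{1}{r^2} \Bigr) \log\abs{F(\rmi y)F(-\rmi y)} \dd y + O(1).
\end{multline*}
The right-hand side is at most $(2\kappa/\pi)\log r + O(1)$. The left-hand side is at least $\sum_{t_n < r} 1/t_n - O(1)$, because its terms are positive and $\sum_{t_n < r} t_n = O(r^2)$. This contradicts~\eqref{eq:F}.
\end{proof}

Condition~\eqref{eq:F} is the density condition of \cite{W} in logarithmic form. An arithmetic progression $t_n = \ell n$ satisfies it exactly when $2\kappa\ell < \pi$.

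\subsection{Notation and terminology}\label{sec:Notation}

We write $B_r(p)$ for the open disc with centre $p$ and radius $r$. The notation $A \lesssim B$ means $A \leq CB$ with $C$ independent of the variable. A set $\Lambda \subset \bbC$ is \emph{uniformly discrete} if its points are at mutual distance at least some $\delta > 0$. Its counting function and its \emph{lower Beurling density} are
\begin{equation*}
n(p,r) := \#(\Lambda \cap B_r(p)), \qquad D^-(\Lambda) := \liminf_{r\to\infty} \inf_{p \in \bbC} \frac{n(p,r)}{\pi r^2}.
\end{equation*}
For an entire function $f$, put
\begin{equation*}
M_f(r) := \max_{\abs{z} \leq r} \abs{f(z)}, \qquad \ltau(f) := \liminf_{r\to\infty} \frac{\log^+ M_f(r)}{r^2}.
\end{equation*}
Thus $\ltau(f) \leq \tau$ if $f$ has order two and type $\tau$, and $\ltau(f) = 0$ if $f$ has smaller order. From now on, the \emph{exponential type} of $f$ always means $\limsup_{r\to\infty} r^{-1}\log^+ M_f(r)$. For meromorphic $h$, we set $h^*(z) := \overline{h(\overline z)}$.

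\section{Main results and their proofs}

\subsection{Bounding an entire function by its samples}\label{sec:Growth}

We first show that the size of $f$ at any point is controlled by its values on $\Lambda$, with a Gaussian discount for distant samples.

\begin{theorem}\label{thm:Growth}
Let $f$ be entire, let $\Lambda$ be uniformly discrete, and suppose that $\ltau(f) < a < \pi D^-(\Lambda)/2$. There is a constant $C$, depending only on $\Lambda$ and $a$, such that
\begin{equation*}
\abs{f(w)} \leq C \sup_{\lambda \in \Lambda} \abs{f(\lambda)} \rme^{-a\abs{\lambda - w}^2}, \qquad w \in \bbC.
\end{equation*}
\end{theorem}

\begin{proof}
Choose $b > a$ and $r_0 > 0$ such that $n(p,t) \geq 2bt^2$ for all $p \in \bbC$ and $t \geq r_0$. For a sufficiently large $R$, which we now fix, and all $p \in \bbC$,
\begin{equation}\label{eq:Product}
\prod_{\lambda \in \Lambda \cap B_R(p)} \frac{\abs{\lambda - p}}{R} = \exp\Bigl( -\int_0^R \frac{n(p,t)}{t} \dd t \Bigr) \leq \rme^{-b(R^2 - r_0^2)} \leq \tfrac12 \rme^{-aR^2}.
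\end{equation}
(If $p \in \Lambda$, the first two expressions are zero.) The sets $\Lambda \cap B_R(p)$ are $\delta$-separated, so they have at most $N$ points, with $N$ independent of $p$. By Lagrange's formula, data of modulus at most one on such a set are interpolated by a polynomial bounded on $\overline{B_R(p)}$ by $K := N(1 + 2R/\delta)^N$.

Fix $w$, and put
\begin{equation*}
u(z) := \abs{f(z)} \rme^{-a\abs{z-w}^2}, \qquad S := \sup_{\lambda \in \Lambda} u(\lambda).
\end{equation*}
We may assume that $S < \infty$. Given $r > \abs{w} + R$, let $p$ maximise $u$ on the disc $\abs{z} \leq r$. Then $\abs{f(w)} = u(w) \leq u(p)$.

Suppose that $\abs{p} \leq r - R$. The entire function
\begin{equation*}
F(z) := f(z) \exp\bigl( -a\abs{p-w}^2 - 2a(z-p)\overline{(p-w)} \bigr)
\end{equation*}
has modulus $u(z)\rme^{a\abs{z-p}^2}$. Hence $\abs{F(p)} = u(p)$, and $\abs{F} \leq \rme^{aR^2}u(p)$ on $\overline{B_R(p)}$. The Lagrange polynomial $L$ that agrees with $F$ on $\Lambda \cap B_R(p)$ satisfies $\abs{L} \leq K\rme^{aR^2}S$ on the same disc. Jensen's inequality~\eqref{eq:Jensen} for $F - L$, together with~\eqref{eq:Product}, gives
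\begin{equation*}
u(p) - K\rme^{aR^2}S \leq \abs{F(p) - L(p)} \leq \tfrac12 \bigl( u(p) + KS \bigr).
\end{equation*}
Thus $u(p) \leq CS$ with $C := 3K\rme^{aR^2}$.

If instead $\abs{p} > r - R$, then $\abs{p - w} \geq r - R - \abs{w}$. In both cases,
\begin{equation*}
\abs{f(w)} \leq \max\bigl\{ CS,\ M_f(r)\rme^{-a(r - R - \abs{w})^2} \bigr\}.
\end{equation*}
Since $\ltau(f) < a$, the second entry tends to zero along a sequence $r \to \infty$.
\end{proof}

\begin{corollary}\label{cor:Growth}
Let $f$ be entire and let $\Lambda$ be uniformly discrete with $D^-(\Lambda) > 2\ltau(f)/\pi$. If $k \geq 0$ and $\abs{f(z)} \lesssim \rme^{k\abs{z}}$ on $\Lambda$, then $\abs{f(z)} \lesssim \rme^{k\abs{z}}$ on $\bbC$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Growth} and use $k\abs{\lambda} - a\abs{\lambda - w}^2 \leq k\abs{w} + k^2/(4a)$.
\end{proof}

\subsection{Main result: Phase retrieval from two rays and from shifted lattices}\label{sec:Main}

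We now state the main theorem precisely. Its case~(a) is Theorem~\ref{thm:Intro}.

\begin{theorem}[Main theorem]\label{thm:Main}
Let $f$ be entire with $\ltau(f) < \infty$, and let $g$ be entire of exponential type at most $\kappa \in [0,\infty)$. Let $\Lambda$ be uniformly discrete with $D^-(\Lambda) > 2\ltau(f)/\pi$. Let $\theta \in \bbR$ and $z_1, z_2 \in \bbC$ satisfy
\begin{equation*}
d := \abs{\Im(\rme^{-\rmi\theta}(z_2 - z_1))} > 0, \qquad 2\kappa d < \pi.
\end{equation*}
For $j = 1,2$, let $(t_{j,n})_{n \in \bbN}$ be a strictly increasing sequence of positive numbers satisfying~\eqref{eq:F}, with $z_j + t_{j,n}\rme^{\rmi\theta} \in \Lambda$ for all $n$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\abs{g(z)} \lesssim \rme^{\kappa\abs{z}}$;
\item[(b)] both sequences satisfy $(\mathrm{F}_{\kappa'})$ for some $\kappa' > \kappa$;
\item[(c)] $\kappa = 0$.
\end{enumerate}
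Then $\abs{f} = \abs{g}$ on $\Lambda$ if and only if $f \sim g$.
\end{theorem}

\begin{proof}
Case~(b) becomes case~(a) when $\kappa$ is increased slightly. Case~(c) is contained in Proposition~\ref{prop:Zero} below. So assume~(a) and, for the nontrivial implication, let $\abs{f} = \abs{g}$ on $\Lambda$.

Corollary~\ref{cor:Growth} gives $\abs{f(z)} \lesssim \rme^{\kappa\abs{z}}$. Such bounds are preserved by rigid motions. After relabelling the rays if necessary, we may therefore take $\theta = 0$, $z_1 = 0$ and $\Im z_2 = d$. The entire functions
\begin{equation*}
F_j(t) := f(z_j + t) f^*(\overline{z_j} + t) - g(z_j + t) g^*(\overline{z_j} + t), \qquad j = 1,2,
\end{equation*}
satisfy $\abs{F_j(t)} \lesssim \rme^{2\kappa\abs{t}}$ and equal $\abs{f(z_j + t)}^2 - \abs{g(z_j + t)}^2$ for real $t$. Since $F_j(t_{j,n}) = 0$, Theorem~\ref{thm:Fuchs} gives $F_j = 0$. Thus $\abs{f} = \abs{g}$ on $\bbR$ and on $\bbR + \rmi d$.

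If $g = 0$, it follows that $f = 0$. Otherwise, $h := f/g$ is meromorphic and has modulus one on both lines. The identities
\begin{equation*}
h(z) h^*(z) = 1, \qquad h(z + 2\rmi d) h^*(z) = 1
\end{equation*}
hold on $\bbR$ and on $\bbR - \rmi d$, respectively, and hence everywhere. So $h$ has period $2\rmi d$.

Pick $x \in \bbR$ with $g(x) \neq 0$ and let $c := h(x)$, so that $\abs{c} = 1$. The entire function $t \mapsto (f - cg)(x + \rmi t)$ is $O(\rme^{\kappa\abs{t}})$ and vanishes at $t = 2dn$ for all $n \in \bbN$. This progression satisfies $(\mathrm{F}_{\kappa/2})$ because $2\kappa d < \pi$. By Theorem~\ref{thm:Fuchs}, $f = cg$.
\end{proof}

The result for shifted lattices, \cite[Corollary~2]{W}, follows with no change in its hypotheses.

\begin{corollary}
Let $f$ and $g$ be entire, with $g$ of exponential type at most $\kappa$. Let $\Lambda = z_0 + \omega_1\bbZ + \omega_2\bbZ$ have covolume $A := \abs{\Im(\omega_1\overline{\omega_2})} > 0$, and suppose that
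\begin{equation*}
2\ltau(f)A < \pi, \qquad 2\kappa\abs{\omega_2} < \pi, \qquad 2\kappa A/\abs{\omega_2} < \pi.
\end{equation*}
Then $\abs{f} = \abs{g}$ on $\Lambda$ if and only if $f \sim g$.
\end{corollary}

\begin{proof}
Here $D^-(\Lambda) = 1/A$. Use the rays from $z_0$ and $z_0 + \omega_1$ in the direction of $\omega_2$. Then $d = A/\abs{\omega_2}$ and $t_{j,n} = \abs{\omega_2}n$, so case~(b) applies.
\end{proof}

\subsection{The case of type zero and an application to Gabor phase retrieval}\label{sec:Zero}

Condition $(\mathrm{F}_0)$ does not force a function of exponential type zero to vanish. An example is $\prod_n (1 - z^2/t_n^2)$ with $t_n = n\log(n+1)$. In case~(c) we therefore ignore the rays and use the density of $\Lambda$ in the plane once more. This extends the uniqueness result for polynomials in \cite[Proposition~1]{W}.

The underlying principle is that a function of small exponential type on $\bbC^2$ is determined by its values on a net in $\bbR^2$. It goes back to Ronkin \cite{Ronkin} and Logvinenko \cite{Logvinenko}; see also \cite{Berndtsson}. We give a direct proof of what we need. Restricting to the line through a maximum point and a nearby sample is a device we take from \cite{OU}.

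\begin{proposition}\label{prop:Zero}
Let $f$ and $g$ be entire, with $g$ of exponential type zero. Let $\Lambda$ be uniformly discrete with $D^-(\Lambda) > 2\ltau(f)/\pi$. If $\abs{f} = \abs{g}$ on $\Lambda$, then $f \sim g$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:Growth}, $f$ also has exponential type zero. By the open mapping theorem, it suffices to show that $Q := \abs{f}^2 - \abs{g}^2$ vanishes on $\bbC$. Suppose that it does not. After translating, and multiplying $f$ and $g$ by a common constant, we may assume $\abs{Q(0)} = 1$.

Since $D^-(\Lambda) > 0$, there is a $\rho > 0$ such that every disc of radius $\rho$ meets $\Lambda$. Put $\sigma := 1/(12\rho)$ and choose $A$ with $\abs{f(z)}, \abs{g(z)} \leq A\rme^{\sigma\abs{z}/2}$. Then choose $T \geq 2\rho$ with $2A^2 \leq \rme^{3\sigma T/4}$. The function $\abs{Q(z)}\rme^{-\sigma\abs{z}^2/T}$ attains its maximum $m \geq 1$ at some point $p$. After a rotation about the origin, $p + s \in \Lambda$ for some $s \in [0,\rho]$.

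The entire function
\begin{equation*}
G(t) := \bigl( f(p+t) f^*(\overline p + t) - g(p+t) g^*(\overline p + t) \bigr) \rme^{-\sigma(p+t)(\overline p + t)/T}
\end{equation*}
equals $Q(p+t)\rme^{-\sigma\abs{p+t}^2/T}$ for real $t$. Hence $G(s) = 0$, and $\abs{G} \leq \abs{G(0)} = m$ on $\bbR$. For $\abs{\Im t} \leq T$ and $q := \abs{p + \Re t}$, we have
\begin{equation*}
\abs{G(t)} \leq 2A^2 \exp\Bigl( \sigma(q + T) - \frac{\sigma}{T}(q^2 - T^2) \Bigr) \leq 2A^2\rme^{9\sigma T/4} \leq m\rme^{3\sigma T}.
\end{equation*}
The three lines theorem, applied above and below $\bbR$, gives $\abs{G(t)} \leq m\rme^{3\sigma\abs{\Im t}}$ for $\abs{\Im t} \leq T$. Now~\eqref{eq:Jensen} on $B_{2\rho}(0)$, with the single zero $s$, yields
\begin{equation*}
m \leq \tfrac12 m\rme^{6\sigma\rho} = \tfrac12 \sqrt{\rme}\, m < m,
\end{equation*}
a contradiction.
\end{proof}

By~\eqref{eq:Bargmann}, $\ltau(\calB\psi) \leq \pi/2$ for every $\psi \in L^2(\bbR)$. Applying the proposition on the mirror image of $\Lambda$ gives the following extension of \cite[Corollary~3]{W}.

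\begin{corollary}\label{cor:Gabor}
Let $\Lambda \subset \bbR^2$ be uniformly discrete with $D^-(\Lambda) > 1$. Let $\phi, \psi \in L^2(\bbR)$, with $\calB\phi$ of exponential type zero. If $\abs{\calG\psi} = \abs{\calG\phi}$ on $\Lambda$, then $\psi \sim \phi$. This applies to every $\phi$ in the linear span of the Hermite functions, which is dense in $L^2(\bbR)$.
\end{corollary}

\subsection{A counterexample in the borderline case}\label{sec:Counter}

Finally, we show that the alternatives (a)--(c) cannot simply be deleted from Theorem~\ref{thm:Main}. The counterexamples of \cite{AW} are sums of two exponentials. We multiply one of the exponentials by a function of type zero whose argument increases slowly along the real axis.

\begin{proposition}\label{prop:Counter}
For every $\kappa > 0$, there are entire functions $f \not\sim g$ of exponential type $\kappa$ and a set $\Lambda$ on which $\abs{f} = \abs{g}$, such that all hypotheses of Theorem~\ref{thm:Main} other than (a)--(c) hold. The density $D^-(\Lambda)$ can be made arbitrarily large.
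\end{proposition}

\begin{proof}
By a dilation, we may take $\kappa = 1$. Let $s_n := \gamma n\log^2(n+1)$ for $n \geq 1$, with $\gamma > 0$ chosen so that $\sum_n 1/s_n = 1/2$. Define $P(z) := \prod_{n} (1 + \rmi z/s_n)$ and
\begin{equation*}
f(z) := \rme^{\rmi z}P(z) + \rmi\rme^{-\rmi z}, \qquad g(z) := \rme^{\rmi z}P(z) - \rmi\rme^{-\rmi z}.
\end{equation*}
By dominated convergence, $\log M_P(r) \leq \sum_n \log(1 + r/s_n) = o(r)$. So $f$ and $g$ have exponential type at most one, and their values on the positive imaginary axis show that the type equals one. In particular, $\ltau(f) = 0$. For $z = x + \rmi y$,
\begin{equation}\label{eq:Difference}
\abs{f(z)}^2 - \abs{g(z)}^2 = 4\Im\bigl( \rme^{2\rmi x}P(z) \bigr).
\end{equation}

Fix $y \in \bbR$. The zeros of $P$ are the points $\rmi s_n$. Hence $\rme^{2\rmi x}P(x + \rmi y)$ has a smooth argument $\Phi_y(x)$ on each of the half-lines $x \geq 1$ and $x \leq -1$, and
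\begin{equation}\label{eq:Phase}
\Phi_y'(x) = 2 + \Im\frac{P'(z)}{P(z)} = 2 + \sum_{n} \frac{s_n - y}{x^2 + (s_n - y)^2}.
\end{equation}
The $n$-th term has modulus at most $\min\{1/2,\ 1/\abs{s_n - y}\}$. Since $s_n/n$ increases, we have $s_{n+j} - s_n \geq s_j$. So, on either side of $y$, the nearest $s_n$ contributes at most $1/2$ in modulus, and the $j$-th one beyond it at most $1/s_j$. The positive terms and the negative terms therefore each have total modulus at most one. Consequently,
\begin{equation*}
1 \leq \Phi_y'(x) \leq 3, \qquad \abs{x} \geq 1.
\end{equation*}
In particular, \eqref{eq:Difference} is not identically zero, so $f \not\sim g$.

For $0 < d < \pi/2$, let
\begin{equation*}
\Lambda := \{ x + \rmi y : \abs{x} \geq 1,\ y \in d\bbZ,\ \Phi_y(x) \in \pi\bbZ \}.
\end{equation*}
By~\eqref{eq:Difference}, $\abs{f} = \abs{g}$ on $\Lambda$. On each of the horizontal half-lines involved, the points of $\Lambda$ are at least $\pi/3$ apart, and every closed interval of length $\pi$ contains one. Thus $\Lambda$ is uniformly discrete and $D^-(\Lambda) \geq 1/(\pi d)$.

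It remains to check $(\mathrm{F}_1)$ on the two rays $\rmi y + (0,\infty)$ with $y \in \{0,-d\}$. Let $t_1 < t_2 < \dots$ be the real parts of the points of $\Lambda$ on one of them, and put $b_n := s_n - y > 0$. The function $\Phi_y$ increases by $\pi$ on each interval $[t_k, t_{k+1}]$. So \eqref{eq:Phase} gives, for $r > t_1$,
\begin{equation*}
\pi\sum_{t_k < r} \frac{1}{t_k} \geq \int_{t_1}^r \frac{\Phi_y'(x)}{x} \dd x = 2\log\frac{r}{t_1} + \sum_{n} \int_{t_1}^r \frac{b_n}{x(x^2 + b_n^2)} \dd x.
\end{equation*}
By monotone convergence, the last sum tends to
\begin{equation*}
\sum_{n} \frac{1}{2b_n} \log\Bigl( 1 + \frac{b_n^2}{t_1^2} \Bigr)
\end{equation*}
as $r \to \infty$. This series diverges, because its terms are comparable to $1/(n\log n)$ for large $n$. Hence $(\mathrm{F}_1)$ holds on both rays.
\end{proof}

\end{document}
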